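\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{The Size of Crossed Modules with a Given Postnikov Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest kernel of an extension of a finite group $G$ which kills a given class in $H^3(G,\mathbb Q/\Z)$. We prove that its order can exceed $3^{|G|^{3/7}}$, and that it is not bounded by any function of the index of a subgroup on which the class vanishes. We also prove an upper bound which determines the exponent of growth for the simple groups of Lie rank one.
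\end{abstract}

\section{Introduction}

A connected homotopy 2-type is described by a group $G$, a $G$-module $A$ and a Postnikov invariant $\alpha\in H^3(G,A)$. By the theorem of Mac Lane and Whitehead \cite{MW}, it is also described by a crossed module, which sits in a 2-extension
$$
0\longrightarrow A\longrightarrow C\xrightarrow{\ \partial\ }E\longrightarrow G\longrightarrow 1 .
$$
When $G$ and $A$ are finite, $C$ and $E$ can be taken finite, and one would like to know how large they have to be. The groups $E$ which occur are the extensions of $G$ on which $\alpha$ becomes zero. The problem is therefore to estimate the least order of the kernel of such an extension. Following Deng \cite{De1}, we call this number the \emph{cost} of $\alpha$.

The case which has received most attention is that of trivial coefficients $\T=\mathbb Q/\Z$. Finite extensions killing a class were used by Jones \cite{Jo} in the study of group actions on factors. They are also the basis of the symmetry extension method of Wang, Wen and Witten \cite{WWW} and of Tachikawa \cite{Ta}, where the question of the minimal extension has been raised several times (see \cite[\S1.1]{De1}). The general constructions give kernels of exponential size. On the side of crossed modules, Ellis and Le \cite{EL} have tabulated the 2-types of small order.

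The closest earlier work is that of Deng \cite{De1,De2}, which concerns mainly abelian groups. For these the cost is at most $|G|$. For an arbitrary finite group he bounds the cost from below by the \emph{restriction index} of $\alpha$, the least index of a subgroup on which $\alpha$ vanishes, and he asks how large the gap between the two can be \cite[\S1.2]{De1}. He shows that their ratio is unbounded, by examples in which the cost is about the $5/3$ power of the index. Since the restriction index never exceeds $|G|$, it cannot decide whether exponentially large extensions are ever needed.

In this paper we show that they are. We compute exactly the cost of the classes of order $p$ on a family of doubly transitive groups (Theorem \ref{exp}). For the Ree groups it exceeds $3^{|G|^{3/7}}$. Thus, if $M(N)$ denotes the largest cost of a class in $H^3(G,\T)$ with $|G|\le N$, then $\log\log M(N)$ has the order of magnitude of $\log N$. We also answer the question about the gap, for general finite groups: for every prime $p$ and every $k\geq1$ there is a class of restriction index $p$ and cost exactly $p^k$ (Theorem \ref{gap}).

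In the opposite direction, we show that a large cost can only occur if $G$ has no well behaved subgroup of small index (Theorem \ref{upper}). The bound is linear in that index at the level of logarithms, and the examples of Theorem \ref{exp} show that this cannot be improved. We do not determine the best exponent for all finite groups, which our results place between $3/7$ and $1$. For groups of order $p^n$ and unrestricted nilpotency class, we obtain a subexponential bound only when $n$ is polynomially bounded in $p$.

The paper is arranged as follows. Section \ref{covers} fixes the notation and collects three elementary properties of the cost. Sections \ref{sexp} and \ref{sgap} contain the two lower bounds, and Section \ref{supper} contains the upper bounds. A result on $p$-groups, which involves no cohomology and is needed only for the last corollary, is proved in an appendix.

\section{Crossed modules and covers}\label{covers}

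Throughout, $G$ is a finite group and $A$ is either a finite abelian group or $\T$, with trivial action. We write $\gamma_iG$ for the lower central series, with $\gamma_1G=G$, and $G^s$ for the subgroup generated by the $s$-th powers, except where a direct power is explicitly meant. A \emph{cover} of $G$ is a surjection of finite groups $\rho:E\to G$. It \emph{kills} a cohomology class $\alpha$ if $\rho^*\alpha=0$.

\begin{definition}
For $\alpha\in H^3(G,A)$, $\cost(G,\alpha)$ is the least order of the kernel of a cover of $G$ which kills $\alpha$.
\end{definition}

For finite $A$, the least order $|C|\,|E|$ of a crossed module with invariants $(G,A,\alpha)$ is $|G|\,|A|\,\cost(G,\alpha)^2$ (see \cite[Remark 3.15]{De1}). We shall work only with covers.

Two facts will be used without comment. First, if $B$ is a finite $G$-module, the extension of $G$ by $B$ with class $f\in H^2(G,B)$ kills $f$, and hence every cup product $\lambda\smile f$. This is the mechanism of \cite{WWW,Ta}. Second, if a class with coefficients in $\T$ is annihilated by $s$, then it is the image of a class with coefficients in $\Z/s$, and a cover killing the latter kills the former.

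\begin{lemma}\label{sum}
$\cost(G,\alpha+\beta)\le\cost(G,\alpha)\cost(G,\beta)$.
\end{lemma}
\begin{proof}
Take the fibre product of the two covers.
\end{proof}

\begin{lemma}\label{frattini}
If $\alpha\neq0$ is $p$-primary, there is a simple $\F_pG$-module $X$ such that $H^2(G,X)\neq0$ and $|X|\le\cost(G,\alpha)$.
\end{lemma}
\begin{proof}
This is the usual Frattini argument. Let $E\to G$ kill $\alpha$, with kernel $K\ne1$ of least order. Every subgroup of $E$ which maps onto $G$ kills $\alpha$, so no proper subgroup maps onto $G$. Hence $K$ lies in the Frattini subgroup of $E$, and it is nilpotent. Factoring out its $p'$-part does not change $p$-primary cohomology, so by minimality $K$ is a $p$-group. Let $X=K/K_1$ be a chief factor of $E$. It is a simple $\F_pG$-module. The extension $E/K_1$ of $G$ by $X$ does not split, since a complement would give a proper subgroup of $E$ mapping onto $G$.
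\end{proof}

\begin{lemma}\label{induce}
If $A$ is finite and $H\le G$ has index $m$, then
$$\cost(G,\alpha)\le\cost(H,\alpha|_H)^m\,|A|^{m-1}.$$
In particular $\cost(G,\alpha)\le|A|^{|G|-1}$.
\end{lemma}
\begin{proof}
Let $E\to H$ kill $\alpha|_H$, with kernel $K$. A transversal beginning with $1$ gives the standard embedding $G\to H\wr\Sigma_m$. Under it, an element $h\in H$ fixes the first index and has first coordinate $h$. Pulling back $E\wr\Sigma_m$ we obtain a cover $G_1\to G$ with kernel of order $|K|^m$. If $H_1$ is the preimage of $H$, then $H_1\to H$ factors through $E$ by means of the first coordinate. So the inflation $\alpha_1$ of $\alpha$ to $G_1$ vanishes on $H_1$.

By Shapiro's lemma, $\alpha_1$ maps to zero in $H^3(G_1,A')$, where $A'$ is the module of functions $G_1/H_1\to A$. Hence $\alpha_1$ is the coboundary of a class $f\in H^2(G_1,A'/A)$. The extension of $G_1$ with class $f$ kills $\alpha_1$, and its kernel has order $|A|^{m-1}$.
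\end{proof}

\section{Postnikov invariants of exponential cost}\label{sexp}

In this section $p$ is an odd prime and $G$ acts doubly transitively on a set $\Omega$ of $m$ points. We fix two points $a\ne b$ and assume the following:
\begin{enumerate}
\item The stabilizer of $a$ has a normal subgroup $U$ which is regular on $\Omega\setminus\{a\}$.
\item The stabilizer of $a$ and $b$ is cyclic, its Sylow $p$-subgroup $P$ is nontrivial, and the elements interchanging $a$ and $b$ act on $P$ by inversion.
\item No element of order $p$ fixes three points.
\end{enumerate}

\noindent{\bfseries Examples:} These conditions hold for the simple groups of Lie rank one over $\F_q$, acting on the cosets of a Borel subgroup, when $p$ is an odd prime dividing $q-1$ (see \cite[\S7.7]{DM} and \cite[Ch.~XI]{HB}). The last row of the table gives the number $\theta$ for which $m$ has the order of magnitude of $|G|^\theta$.
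$$
\begin{array}{c|cccc}
G& PSL_2(q)&PSU_3(q)&{}^2B_2(q)&{}^2G_2(q)\\ \hline
m-1& q&q^3&q^2&q^3\\
\theta&1/3&3/8&2/5&3/7
\end{array}
$$

By condition 3, $P$ acts freely on $\Omega\setminus\{a,b\}$. So $m\equiv2\pmod p$, the prime $p$ does not divide $m(m-1)$, and $P$ is a Sylow subgroup of $G$. Let $N$ be the stabilizer of the set $\{a,b\}$. If $g\notin N$, an element of order $p$ in $N\cap gNg^{-1}$ would fix three points, so this intersection has order prime to $p$. By the double coset formula, restriction is then an isomorphism in Tate cohomology,
\begin{equation}\label{res}
\widehat H^i(G,M)\cong\widehat H^i(N,M)=\widehat H^i(P,M)^N,
\end{equation}
for every $i$ and every $p$-primary $G$-module $M$.

Let $u$ be a generator of $H^2(P,\Z)$. The group $N$ acts on $u$ through the sign of its action on $\{a,b\}$, and so it fixes $u^2$. By \eqref{res}, the $p$-primary part of $H^3(G,\T)$ is cyclic of order $|P|$.

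Since $p\nmid m$, the permutation module splits orthogonally as $\F_p\Omega=\F_p\oplus S$. Here $S$ is the Steinberg module, which is self-dual of dimension $m-1$. The points other than $a,b$ span a projective $\F_pN$-module. Hence
\begin{equation}\label{St}
S|_N\cong\sgn\oplus(\text{projective}),
\end{equation}
where $\sgn$ is the line spanned by $a-b$.

\begin{proposition}\label{onlyS}
The module $S$ is simple, and every simple $\F_pG$-module $X$ with $H^2(G,X)\neq0$ is isomorphic to it.
\end{proposition}
\begin{proof}
The simplicity is classical, and we recall the argument. The group $U$ has order prime to $p$ and has two orbits on $\Omega$, so $S^U$ is a line. This line contains the projection of $a$, and therefore generates $S$. Thus every nonzero quotient of $S$ has a nonzero $U$-fixed vector. By self-duality, so does every nonzero submodule. Taking $U$-fixed vectors is exact, so a proper nonzero submodule would force $\dim S^U\ge2$.

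Multiplication by $u$ is an isomorphism $\widehat H^0(P,X)\to H^2(P,X)$ which twists the action of $N$ by the sign. Using \eqref{res} and \eqref{St} we get
$$
H^2(G,X)\cong\widehat H^0(N,\sgn\otimes X)\cong\widehat H^0(N,S\otimes X)\cong\widehat H^0(G,S\otimes X).
$$
The last group is a quotient of $\Hom_G(S,X)$, which vanishes unless $X\cong S$.
\end{proof}

\begin{theorem}\label{exp}
Every nonzero $p$-primary class in $H^3(G,A)$ has cost at least $p^{m-1}$. The group $H^3(G,\T)$ contains classes of order $p$, and each of them has cost exactly $p^{m-1}$.
\end{theorem}
\begin{proof}
The lower bound follows from Lemma \ref{frattini} and Proposition \ref{onlyS}.

The group $N$ acts by the sign on both $H^1(P,\F_p)$ and $H^2(P,\F_p)$. By \eqref{res} and \eqref{St}, there are therefore classes $\lambda\in H^1(G,S)$ and $f\in H^2(G,S)$ whose restrictions to $P$ are $x\otimes(a-b)$ and $y\otimes(a-b)$, where $x$ and $y$ generate these two groups. Form $\lambda\smile f\in H^3(G,\F_p)$ by means of the inner product of $S$. Its restriction to $P$ is $2xy\neq0$. Since $H^2(P,\T)=0$, the map $H^3(P,\F_p)\to H^3(P,\T)$ is injective. So the image of $\lambda\smile f$ generates the unique subgroup of order $p$ of $H^3(G,\T)$. This subgroup is killed by the extension with class $f$, whose kernel is $S$.
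\end{proof}

\begin{corollary}\label{growth}
Every Ree group $G={}^2G_2(q)$, $q=3^{2k+1}\geq27$, has a class in $H^3(G,\T)$ of cost greater than $3^{|G|^{3/7}}$. Moreover
$$
\frac37\le\liminf_{N\to\infty}\frac{\log\log M(N)}{\log N}\le
\limsup_{N\to\infty}\frac{\log\log M(N)}{\log N}\le1 .
$$
\end{corollary}
\begin{proof}
Since $q-1\equiv2\pmod4$, there is an odd prime $p$ dividing $q-1$. The classes of order $p$ have cost $p^{q^3}$, and $|G|=q^3(q^3+1)(q-1)<q^7$. The orders of consecutive Ree groups have bounded ratio, which gives the lower limit. The upper limit follows from Lemma \ref{induce} with $A=\Z/|G|$.
\end{proof}

\section{The cost and the restriction index}\label{sgap}

We fix a prime $p$ and an integer $k\ge1$, and put $d=p^k$. Choose a prime $q>9$ with $q\equiv1\pmod d$ and $|PSL_d(q)|>d!$, and let $L=SL_d(q)$. This group is perfect, its centre is cyclic of order $d$, and its proper normal subgroups are central. Moreover $H_2(L,\Z)=0$ by \cite{St}.

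Let $\widetilde N$ be the direct product of $p$ copies of $L$, and let the cyclic group $C=\langle t\rangle$ of order $p$ permute the factors. The centre of $\widetilde N$ is the $C$-module $(\Z/d)[C]$. Its augmentation ideal is isomorphic to $\Z[\zeta_p]/p^k$, so it is uniserial of length $k(p-1)$ and is annihilated by $1+t+\dots+t^{p-1}$. Let $B$ and $B_1$ be its submodules of orders $p^k$ and $p$. Then $C$ acts trivially on $B_1$, and every nonzero submodule of $B$ contains $B_1$. We define
$$
N=\widetilde N/B,\qquad G=N\rtimes C,
$$
and we let $f\in H^2(G,B)$ be the class of the extension $\widetilde N\rtimes C\to G$.

Choose $\chi\in B^\vee=\Hom(B,\T)$ which is nonzero on $B_1$. The norm element annihilates $B^\vee$, so there is a crossed homomorphism $C\to B^\vee$ taking $t$ to $\chi$. Let $\lambda\in H^1(G,B^\vee)$ be the inflation of its class, and put
$$\alpha=\lambda\smile f\in H^3(G,\T).$$
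We test this class on the infinite group $\Gamma=N_1\rtimes\Z$, where $N_1=\widetilde N/B_1$ and the generator of $\Z$ acts as $t$.

\begin{lemma}\label{test}
The pullback of $\alpha$ along the natural map $\Gamma\to G$ is nonzero.
\end{lemma}
\begin{proof}
The pullback of $f$ is the image of the class $f_1\in H^2(\Gamma,B_1)$ of the central extension $\widetilde N\rtimes\Z\to\Gamma$. So the pullback of $\alpha$ is $z\smile\chi_*f_1$, where $z\in H^1(\Gamma,\Z)$ is the projection to $\Z$. In the Wang sequence
$$
H^2(N_1,\T)\xrightarrow{\ t-1\ }H^2(N_1,\T)\xrightarrow{\ \delta\ }H^3(\Gamma,\T),
$$
this class is, up to sign, the image under $\delta$ of the restriction of $\chi_*f_1$. Since $\widetilde N$ is the universal central extension of $N_1$, we have $H^2(N_1,\T)=\Hom(B_1,\T)$, and that restriction is $\chi|_{B_1}\ne0$. As $t$ acts trivially on $B_1$, the map $\delta$ is injective.
\end{proof}

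\begin{lemma}\label{lift}
If a cover $\rho:E\to G$ has kernel $K$ of order less than $p^k$, then $\Gamma\to G$ lifts to $E$.
\end{lemma}
\begin{proof}
Let $Z$ be the centralizer of $K$ in $\rho^{-1}(N)$. It is normal in $E$, and its index in $\rho^{-1}(N)$ is at most $d!$. Every nontrivial quotient of $N$ has order at least $|PSL_d(q)|>d!$, so $\rho(Z)=N$. Thus $Z$ is a central extension of $N$. Since $\widetilde N$ is the universal one, there is a unique homomorphism $\varphi:\widetilde N\to Z$ over $N$.

Choose $\tau\in E$ above $t$. By uniqueness, $\varphi(txt^{-1})=\tau\varphi(x)\tau^{-1}$ for all $x\in\widetilde N$. Now $\varphi(B)\subseteq K$ and $|K|<|B|$, so $B\cap\ker\varphi$ is a nonzero submodule of $B$. It therefore contains $B_1$. Hence $\varphi$ and $\tau$ define a homomorphism $\Gamma\to E$ over $G$.
\end{proof}

\begin{theorem}\label{gap}
For every prime $p$ and every $k\ge1$ there are a finite group $G$ and a class $\alpha\in H^3(G,\T)$ of order $p$ whose restriction index is $p$ and whose cost is $p^k$.
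\end{theorem}
\begin{proof}
Take $G$ and $\alpha$ as above. The cover $\widetilde N\rtimes C$ kills $\alpha$ and has kernel of order $p^k$. By Lemmas \ref{test} and \ref{lift} no cover with smaller kernel does so. In particular $\alpha\ne0$. The class $\lambda$ vanishes on the subgroup $N$ of index $p$, hence so does $\alpha$, and $p\alpha=0$ by transfer. Finally, a subgroup of index less than $p$ has index prime to $p$, so $\alpha$ does not vanish on it.
\end{proof}

By Lemma \ref{induce}, a class with coefficients in a finite group $A$ which vanishes on a subgroup of index $m$ has cost at most $|A|^{m-1}$. The theorem shows that nothing of this kind survives for coefficients in $\T$, even for classes of order two.

\section{Upper bounds}\label{supper}

In this section $A$ is a nonzero finite abelian $p$-group, of exponent $e$.

\subsection{Covers of $p$-groups}

We use two published results.
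\begin{itemize}
\item[(a)] (Igusa and Orr \cite{IO}.) If $F$ is a finitely generated free group and $c\geq1$, the natural map $H_3(F/\gamma_{2c+1}F,\Z)\to H_3(F/\gamma_{c+1}F,\Z)$ is zero.
\item[(b)] (See \cite[Ch.~6, Prop.~2]{Se}.) If $R$ is nilpotent of class at most $l$ and $s=e^{l(l+1)/2}$, every element of $R^s$ is an $e$-th power in $R$.
\end{itemize}

\begin{lemma}\label{power}
Let $R$ be torsion-free nilpotent of class at most $2c$, and let $s=e^{(2c+1)(c+1)}$. Then the restriction $H^i(R,A)\to H^i(R^s,A)$ is zero for $i=1,2$.
\end{lemma}
\begin{proof}
The case $i=1$ is clear. Let $\widetilde R$ be a central extension of $R$ by $A$; it has class at most $2c+1$. By (b), an element of $\widetilde R^s\cap A$ has the form $y^e$. Since $R$ is torsion-free, $y\in A$, and so $y^e=1$. Thus $\widetilde R^s$ maps isomorphically onto $R^s$ and splits the extension over it.
\end{proof}

\begin{proposition}\label{pgroup}
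Let $1\le c\le n$. Let $P$ be a $p$-group of order at most $p^n$ and class at most $c$, and let $Q$ be a finite $p'$-group acting on $P$. Then $P\rtimes Q$ has a cover which kills all of $H^3(P\rtimes Q,A)$ and whose kernel has order at most $|A|^{26n^{2c+3}}$.
\end{proposition}
\begin{proof}
We may assume $P\neq1$. Let $F$ be free on a minimal generating set of $P$, and put $N=F/\gamma_{2c+1}F$. This is a torsion-free nilpotent group of Hirsch length
$$h\le n+n^2+\dots+n^{2c}\le2n^{2c+1}.$$
The group $H_2(N,\Z)=\gamma_{2c+1}F/\gamma_{2c+2}F$ is free abelian, so $H^3(N,A)=\Hom(H_3(N,\Z),A)$. Since $N\to P$ factors through $F/\gamma_{c+1}F$, it follows from (a) that every $\alpha\in H^3(P,A)$ becomes zero on $N$.

With $s$ as in Lemma \ref{power}, put $R_0=N^{p^n}$, $R_1=R_0^s$ and $R_2=R_1^s$. These subgroups lie in the kernel of $N\to P$. Let $\alpha_j$ be the inflation of $\alpha$ to $N/R_j$, and compare the Lyndon--Hochschild--Serre spectral sequences of the three extensions $R_j\to N\to N/R_j$. Since $\alpha_0$ dies on $N$, its image in $E_3^{3,0}$ is $d_3y$ for some $y\in E_3^{0,2}\subseteq H^2(R_0,A)$. By Lemma \ref{power}, $y$ maps to zero in the second spectral sequence. Hence $\alpha_1=d_2z$ for some $z\in H^1(N/R_1,H^1(R_1,A))$. By the same lemma, $z$ maps to zero in the third spectral sequence, and so $\alpha_2=0$.

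Thus $E=N/R_2$ kills $H^3(P,A)$. Every subgroup of $N$ has a series with at most $h$ cyclic factors, so $E$ is a $p$-group with
$$
|E|\le(p^ns^2)^h\le|A|^{(n+12n^2)h}\le|A|^{26n^{2c+3}}.
$$

It remains to lift the action of $Q$. The kernel of $F\to E$ is fully invariant, so every automorphism of $P$ lifts to an endomorphism of $E$. This lift is an automorphism, because $E$ and $P$ have the same Frattini quotient. The automorphisms of $E$ lifting the identity act trivially on that quotient, so they form a $p$-group. By the Schur--Zassenhaus theorem, the action of $Q$ lifts to $E$. Restriction from $E\rtimes Q$ to its Sylow subgroup $E$ is injective on $H^3(-,A)$, so $E\rtimes Q$ is the required cover.
\end{proof}

\subsection{Covers of arbitrary groups}

We say that a finite group $H$ has \emph{$p$-length at most one} if $H/O_{p'}(H)$ has a normal Sylow $p$-subgroup. Nilpotent groups and Borel subgroups of groups of Lie type have this property for every $p$.

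\begin{theorem}\label{upper}
Let $H\le G$ be a subgroup of index $m$ and $p$-length at most one. Suppose that its Sylow $p$-subgroup has order at most $p^n$ and class at most $c$, where $1\le c\le n$. Then every $\alpha\in H^3(G,A)$ satisfies
$$\cost(G,\alpha)\le|A|^{27\,m\,n^{2c+3}}.$$
\end{theorem}
\begin{proof}
By the Schur--Zassenhaus theorem, $H/O_{p'}(H)=P\rtimes Q$ with $P$ and $Q$ as in Proposition \ref{pgroup}. The class $\alpha|_H$ is inflated from this quotient. Pull the cover of Proposition \ref{pgroup} back to $H$ and apply Lemma \ref{induce}.
\end{proof}

\begin{corollary}
Let $G$ run through one of the four families of Section \ref{sexp}, with $q-1$ not a power of $2$. Then
$$\max_{\alpha\in H^3(G,\T)}\log\cost(G,\alpha)=|G|^{\theta+o(1)},$$
where $\theta=1/3,\ 3/8,\ 2/5,\ 3/7$ respectively.
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{exp}. For the upper bound take for $H$ a Borel subgroup, whose Sylow subgroups have class at most $3$. For each prime $p$ dividing $|G|$, lift the $p$-primary component of $\alpha$ to coefficients in $\Z/|G|_p$ and apply Theorem \ref{upper}. Lemma \ref{sum} then gives $\log\cost(G,\alpha)=O\big(m(\log|G|)^{10}\big)$.
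\end{proof}

In particular, the factor $m$ in Theorem \ref{upper} cannot be replaced by a smaller power of $m$. The dependence on the class can be removed when $p$ is not too small.

\begin{corollary}\label{subexp}
For all $\varepsilon>0$ and $r\ge1$ there is a constant $\kappa$ with the following property. Let $H\le G$ have index $m$ and $p$-length at most one, with Sylow $p$-subgroup $P$ of order $p^n$, where $n\le p^r$. Then $\cost(G,\alpha)\le|A|^{\kappa m|P|^\varepsilon}$ for all $\alpha\in H^3(G,A)$.
\end{corollary}
\begin{proof}
For bounded $n$ this follows from Theorem \ref{upper}. Put $\delta=\varepsilon/(2r+2)$. For large $n$, Proposition \ref{smallclass} gives a characteristic subgroup $P_1\le P$ of index at most $p^{\delta n}$ and class at most $\delta n$. Write $H/O_{p'}(H)=P\rtimes Q$ and apply Theorem \ref{upper} to the preimage of $P_1\rtimes Q$. The resulting exponent is at most
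$$27\,m\,p^{\delta n}n^{2\delta n+3}\le27\,m\,n^3p^{(2r+1)\delta n},$$
and $n^3\le p^{\delta n}$ for large $n$.
\end{proof}

\appendix
\section{Subgroups of small index and small class}

\begin{proposition}\label{smallclass}
For every $\varepsilon>0$ there is an $n_0$, independent of $p$, such that every group $P$ of order $p^n$ with $n\ge n_0$ has a characteristic subgroup of index at most $p^{\varepsilon n}$ and class at most $\varepsilon n$.
\end{proposition}
\begin{proof}
Fix a power of two $K\ge2/\varepsilon$ and an integer $w\ge K^2(1+\log_22K)/\varepsilon$. For $H\le P$ put
$$
\Phi(H)=\sum_{k=1,2,4,8,\dots}\log_p\big|\gamma_kH\cdot\gamma_{2Kk}P\,/\,\gamma_{2Kk}P\big| .
$$
Each term is monotone in $H$, and $0\le\Phi(H)\le n\log_22K$. We prove the following claim for large $n$.

\smallskip
\emph{If $H$ is characteristic in $P$ and has class $c>\varepsilon n$, then $H$ has a characteristic subgroup $H'$ of index at most $p^{K^2}$ such that either $H'$ has class at most $c-w$, or $\Phi(H')\le\Phi(H)-w$.}
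\smallskip

Starting from $P$, the claim can be applied at most $n(1+\log_22K)/w$ times. So the process stops at a subgroup of class at most $\varepsilon n$ and index at most $p^{\varepsilon n}$, as required.

To prove the claim, consider the graded Lie ring with components $V_i=\gamma_iH/\gamma_{i+1}H$, and put $a_i=\log_p|V_i|$. We write left-normed brackets by juxtaposition. There is an index $b\le c/2+1$ such that
\begin{equation}\label{thin}
a_b+\dots+a_{b+s-1}\le Ks\qquad\text{for all }s\ge1 .
\end{equation}
Otherwise, consecutive intervals with average greater than $K$ would cover more than $c/2$ indices, giving $n>Kc/2>n$.

Let $H'=\{x\in H:[\gamma_bH,x]\subseteq\gamma_{b+2}H\}$. This subgroup is characteristic and contains $\gamma_2H$. The quotient $H/H'$ embeds in $\Hom(V_b,V_{b+1})$, so its order is at most $p^{a_ba_{b+1}}\le p^{K^2}$. Put $Y=H'/\gamma_2H\subseteq V_1$. For $b\le i\le c$, let $F(i)$ be the largest $j\ge i$ such that $V_iY^{j-i}\ne0$, and put $D(i)=F(i)-b+1$. Since $V_bY=0$, we have $D(b)=1$. There are two cases.

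\smallskip
\emph{Case 1: $D(i+1)\le2^{w+1}D(i)$ for all $b\le i<c$.} Then $D(b+s)\le2^{(w+1)s}$. Define $i_0=b$ and $i_{s+1}=F(i_s)+2$. The differences $i_s-b$, for $s\le w$, are bounded in terms of $w$ alone. So for large $n$ the indices $i_0,\dots,i_w$ are defined and at most $c$. By the definition of $F$, taking commutators of $\gamma_iH$ with $H'$ a total of $F(i)-i+1$ times leads into $\gamma_{F(i)+2}H$. By induction on $s$, it follows that $\gamma_{i_s-s}H'\subseteq\gamma_{i_s}H$. Hence $\gamma_{c+1-w}H'=1$.

\smallskip
\emph{Case 2: $D(i+1)>2^{w+1}D(i)$ for some $i$.} Put $D=D(i)$ and $j=F(i+1)$. Since $V_{i+1}=V_iV_1$, we have $V_iV_1Y^{j-i-1}\ne0$. Let $t\le j-i-1$ be the largest integer such that
$$V_iY^tV_1Y^{j-i-1-t}\neq0 .$$
Then $i+t\le F(i)$, so $l=j-i-1-t$ satisfies $l\ge D(i+1)-D-1\ge2^wD$. Choose $v\in V_iY^t$, $x\in V_1$ and $y_1,\dots,y_l\in Y$ with $vxy_1\cdots y_l\ne0$.

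Let $k$ be any of the $w$ powers of two with $D\le k<2^wD$, and put $u=xy_1\cdots y_{k-1}\in V_k$. By the Jacobi identity, $(vu)y_k\cdots y_l$ is the sum of $vxy_1\cdots y_l$ and of signed terms in which at least one $y$ stands between $v$ and $x$. These terms vanish by the maximality of $t$. Hence $vu\neq0$.

Let $g\in\gamma_{i+t}H$ represent $v$, and let $Z$ be the centralizer in $P$ of $g$ modulo $\gamma_{i+t+k+1}H$. Since $vu\ne0$, the subgroup $Z$ does not contain $\gamma_kH$. It contains $\gamma_kH'$, because $i+k>F(i)$ and so $vY^k=0$. It also contains $\gamma_{2Kk}P$. Indeed, by \eqref{thin} the normal section $\gamma_{i+t}H/\gamma_{i+t+k+1}H$ of $P$ has order at most $p^{K(D+k)}\le p^{2Kk}$, and a normal subgroup of order at most $p^s$ in a $p$-group is centralized by the $s$-th term of the lower central series.

Thus, for each of these $w$ values of $k$, the corresponding term of $\Phi(H')$ is strictly smaller than that of $\Phi(H)$. This proves the claim.
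\end{proof}

\end{document}
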